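\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Sb}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\z}{\bm z}
\newcommand{\e}{\bm e}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Exact Sequence Reconstruction for Any Fixed Number of Deletions and Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Levenshtein's sequence reconstruction problem for the binary channel with $t$ deletions and $s$ substitutions, for all fixed $t,s\ge1$ and all sufficiently large lengths $n$. We determine every pair of sequences whose error balls have the largest possible intersection. For $t=1$, the two sequences differ by an adjacent transposition at one end, and the maximum has a closed form. For $t\ge2$, the transposition must be at the center. The maximum is then a polynomial in $n$ for each parity of $n$, with leading term
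\[
\Big(2t+2s+(1-2^{-s})\frac{t(t-1)}{s+1}\Big)\frac{n^{t+s-1}}{t!\,s!}.
\]
We also show that, as the number of reads decreases through the range $\Theta(n^{t+s-1})$, the optimal redundancy of a reconstruction code takes the values $o(1)$, $1+o(1)$, $\log\log n+O(1)$, and $\log n+O(1)$, and we locate the three thresholds.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} that sees several distinct noisy copies of a sequence may be able to recover it even if no error-correcting code was used. Levenshtein \cite{Lev01a,Lev01b} observed that the number of copies, or \emph{reads}, needed in the worst case is one more than the largest intersection of two error balls. Finding this number is the \emph{sequence reconstruction problem}. He solved it for channels with only substitutions, only deletions, or only insertions. For deletions, it was later studied inside a deletion-correcting code \cite{GY,PGK}. Cai et al. \cite{CKNY} and Chrisnata et al. \cite{CKY} asked the converse question: how much redundancy is needed when the number of reads is prescribed?

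In DNA storage, one read may suffer errors of several kinds. For such channels, the answers known to us concern very few errors. Abu-Sini and Yaakobi \cite{AY} treated one insertion with one substitution. For one deletion with one substitution, Li, Sun, and Ge \cite{LSG} proved that the largest binary intersection is $4n-9$, and constructed codes for several smaller numbers of reads; see also \cite{SCQ,LSG2}. Song, Cai, and Quek \cite{SCQ2} studied one deletion with two substitutions.

Here we treat $t$ deletions and $s$ substitutions for arbitrary fixed $t,s\ge1$. Let $M_{t,s}(n)$ be the largest intersection of the error balls of two distinct binary sequences of length $n$. Our main results, Theorems \ref{thm:one} and \ref{thm:many}, determine $M_{t,s}(n)$ and all pairs attaining it when $n$ is large.

The cases with one deletion do not predict the general answer. The analysis in \cite{LSG} shows that almost every common output arises in two stages: one error on each side makes the two sequences equal, and the remaining error is shared. We take this decomposition as our starting point, and prove that for $t\ge2$ exactly one further mechanism contributes to the leading term. Inside an alternating substring, two deletions can imitate a substitution while shifting the rest of the sequence by two places. If the two sequences differ by such a shift, then one of them can do this on the left and the other on the right. This requires long alternating substrings on both sides, and it moves the extremal transposition from the end to the center. For example, $M_{2,1}(n)=\frac{13}{4}n^2+O(n)$, whereas the extremal pair of \cite{LSG} gives only $3n^2+O(n)$.

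Our estimate of the intersection holds uniformly for every pair of sequences, so it also yields matching upper and lower bounds on redundancy. Table \ref{tab} lists the results. They do not settle the optimal redundancy for $o(n^{t+s-2})$ reads. For a single read, the best general upper bound known to us is $(2t+2s-1)\log n+O(\log\log n)$, due to En Gad \cite{EG}.

Section \ref{sec:pre} collects notation and known results. Section \ref{sec:key} states the key lemmas, from which Section \ref{sec:codes} derives the theorems. The lemmas are proved in Section \ref{sec:proof}, and Section \ref{sec:concl} lists open questions.

\begin{table}[t]
\renewcommand\arraystretch{1.4}
\caption{Optimal Redundancy for $N$ Reads. In the Last Four Rows, $N\sim c\,n^{t+s-1}/(2^t\,t!\,s!)$}
\label{tab}
\centering
\begin{tabular}{c|c|c}
\hline\hline
Number of reads & Optimal redundancy & Reference\\ \hline
$N>M_{t,s}(n)$, and only then & $0$ & Theorems \ref{thm:one}, \ref{thm:many}\\ \hline
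$c>4t+2s$ & $o(1)$ & Theorem \ref{thm:red}\\ \hline
$\max\{4t,2t+2s\}<c<4t+2s$ & $1+o(1)$ & Theorem \ref{thm:red}\\ \hline
$\max\{2t,2s\}<c<\max\{4t,2t+2s\}$ & $\log\log n+O(1)$ & Theorem \ref{thm:red}\\ \hline
$0<c<\max\{2t,2s\}$ & $\log n+O(1)$ & Theorem \ref{thm:red}\\
\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Throughout, $t,s\ge1$ are fixed and $k\triangleq t+s$. Implied constants may depend on $t$ and $s$, but not on the sequences considered. Logarithms are binary. We write $[i,j]=\{i,\dots,j\}$, $\xi^+=\max\{\xi,0\}$, and $V(m,j)=\sum_{i=0}^{j}\binom mi$. A binomial coefficient with negative lower index is zero.

Let $\Sigma=\{0,1\}$. For a sequence $\bm u$, we denote its substring on $[i,j]$ by $\bm u_{[i,j]}$, its complement by $\overline{\bm u}$, its weight by $\wt(\bm u)$, and its number of runs by $r(\bm u)$. Sequences are added modulo two, $\e_i$ is the $i$-th unit vector, and $d_H$ is the Hamming distance. A \emph{defect} of $\bm u$ is an index $i$ with $u_i=u_{i+1}$. A sequence without defects is \emph{alternating}.

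For distinct $\x,\y\in\Sigma^n$, let $p$ and $q$ be the first and last indices at which they differ. Put $\bm a=\x_{[1,p-1]}$ and $\bm b=\x_{[q+1,n]}$. Let $\lambda$ be the length of the longest alternating suffix of $\bm a$, and $\mu$ the length of the longest alternating prefix of $\bm b$.

\subsection{Errors and Codes}

Let $\B_{\tau,\sigma}(\bm u)$ be the set of sequences obtained from $\bm u$ by exactly $\tau$ deletions and at most $\sigma$ substitutions. The order of the errors is immaterial, and the set is empty if $\tau$ or $\sigma$ is negative. We write $\D=\B_{1,0}$ and $\Sb=\B_{0,1}$, and apply these maps to sets by taking unions. Define
\[
\I_{\tau,\sigma}=\I_{\tau,\sigma}(\x,\y)\triangleq\B_{\tau,\sigma}(\x)\cap\B_{\tau,\sigma}(\y),\qquad
d\triangleq|\I_{1,0}|,\qquad f\triangleq|\I_{0,1}|.
\]
Thus $M_{t,s}(n)=\max_{\x\ne\y}|\I_{t,s}(\x,\y)|$. A pair attaining the maximum is \emph{extremal}.

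\begin{definition}
A set $\mathcal C\subseteq\Sigma^n$ is an \emph{$(n,N;\B_{t,s})$-reconstruction code} if $|\I_{t,s}(\x,\y)|<N$ for all distinct $\x,\y\in\mathcal C$. We denote by $R(n,N)$ the least redundancy $n-\log|\mathcal C|$ of such a code.
\end{definition}

\subsection{Useful Tools}

\begin{lemma}[\cite{Lev66}]\label{lem:lev}
We have $|\D(\bm u)|=r(\bm u)$ and $|\B_{\tau,0}(\bm u)|\le\binom{r(\bm u)+\tau-1}{\tau}$. Moreover, if $\x\ne\y$ and $\sum_i ix_i\equiv\sum_i iy_i\pmod{2n}$, then $d=f=0$.
\end{lemma}

\begin{lemma}[{\cite{Lev01a,CKY}, \cite[Lemmas III.2 and III.3]{LSG}}]\label{lem:struct}
For $\x\ne\y$, we have $d\le2$ and $f\in\{0,2\}$, and $f=2$ exactly when $d_H(\x,\y)\le2$. Furthermore:
\begin{itemize}
\item $d=2$ if and only if $\{\x,\y\}=\{\bm{acb},\bm a\overline{\bm c}\bm b\}$ with $\bm c$ alternating and $|\bm c|\ge2$;
\item $(d,f)=(2,2)$ if and only if $\{\x,\y\}=\{\bm a01\bm b,\bm a10\bm b\}$;
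\item if $(d,f)=(1,2)$, then $d_H(\x,\y)=1$ or $\{\x,\y\}=\{\bm a\gamma^j\overline\gamma\bm b,\bm a\overline\gamma\gamma^j\bm b\}$ with $\gamma\in\Sigma$ and $j\ge2$.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Lemma III.2]{LSG}}]\label{lem:lsg}
For $n\ge5$, we have $|\I_{1,1}(\bm a01\bm b,\bm a10\bm b)|\le4n-9$. Equality holds if and only if one of $\bm a,\bm b$ is empty and the other is alternating.
\end{lemma}

The last tool is a form of the Greene--Kleitman bracketing \cite{GK}. Declare $\nu$ of the coordinates of $\Sigma^m$ \emph{active}, and order them. For $\e\in\Sigma^m$, read the active coordinates in order, adding $1$ for a one and $-1$ for a zero. Let $G(\e)\ge0$ be the largest partial sum, and let $\wt'(\e)$ be the number of active ones. Call $\e$ \emph{reduced} if $G(\e)=0$.

\begin{lemma}\label{lem:bracket}
For each $j\ge0$, there is a bijection $\e\mapsto\e^\circ$ from the vectors with $G(\e)=j$ to the reduced vectors with $\nu-2\wt'(\e^\circ)\ge j$, and it lowers the weight by $j$. If $\nu\ge2i$, then exactly $\binom mi$ reduced vectors have weight at most $i$.
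\end{lemma}

\begin{IEEEproof}
Flip the ones at which the partial sum first reaches $1,\dots,j$. The inverse map flips the zeros at which the partial sum leaves $0,-1,\dots,1-j$ for the last time. By the ballot theorem, for $h\le\nu/2$ there are $\binom\nu h-\binom\nu{h-1}$ reduced ways to place $h$ active ones. Vandermonde's identity then gives $\binom mh-\binom m{h-1}$ reduced vectors of weight $h\le i$, and the sum telescopes.
\end{IEEEproof}

\section{Key Lemmas}\label{sec:key}

We first describe the pairs for which two deletions can imitate a substitution.

\begin{definition}
We say that $\x$ \emph{slides to} $\y$ if $3\le p\le q\le n-2$ and $y_u=x_{u+2}$ for all $u\in[p-2,q]$. Put $\chi=1$ if one of $\x,\y$ slides to the other, and $\chi=0$ otherwise.
\end{definition}

The two directions exclude each other, since together they give $x_p=y_{p-2}=x_{p-2}=y_p$. For $\alpha,\beta\ge0$ with $\alpha+\beta\le1$, define
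\[
g(\alpha,\beta)\triangleq1-(1-\alpha)^{s+1}-(1-\beta)^{s+1}+(1-\alpha-\beta)^{s+1}.
\]
This is the probability that $s+1$ independent uniform points of the unit interval hit each of two disjoint subintervals of lengths $\alpha$ and $\beta$.

\begin{lemma}[The Intersection Formula]\label{lem:main}
For all distinct $\x,\y\in\Sigma^n$, with $\rho=r(\x)/n$,
\begin{equation}\label{eq:main}
|\I_{t,s}(\x,\y)|=\Big(d\,t\rho^{t-1}+f\,s\rho^{t}+\chi\,\frac{t(t-1)}{s+1}\rho^{t-2}g\big(\tfrac\lambda n,\tfrac\mu n\big)\Big)\frac{n^{k-1}}{t!\,s!}+O(n^{k-2}).
\end{equation}
\end{lemma}

This formula shows that an extremal pair differs by a transposition, but many pairs are tied within its error term. The next two lemmas separate them when $t=1$.

\begin{lemma}\label{lem:reduce}
Let $s\ge2$, $\x=\bm a01\bm b$, and $\y=\bm a10\bm b$. Put $\nu=(r(\bm a)-1)^+$ and $\nu'=(r(\bm b)-1)^+$. Then
\[
|\I_{1,s}|=2V(n-2,s)+\big(|\I_{1,1}|-2n+2\big)\binom{n-2}{s-1}-4(\nu+\nu')\binom{n-2}{s-2}+O(n^{s-2}).
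\]
\end{lemma}

\begin{lemma}\label{lem:value}
If $\bm b\in\Sigma^{n-2}$ is alternating and $n\ge2s+3$, then $|\I_{1,s}(01\bm b,10\bm b)|$ equals
\begin{equation}\label{eq:value}
2\binom{n-2}{s}+(2n-4s-1)\binom{n-2}{s-1}+2\binom{n-3}{s-2}+4V(n-2,s-2).
\end{equation}
\end{lemma}

For $t\ge2$, we first remove the defects near the ends and then optimize the position of the transposition.

\begin{lemma}\label{lem:ends}
Let $t\ge2$ and fix $C>0$. Suppose that $\lambda\ge k+1$ and $1\le|\bm a|-\lambda\le C$. Let $\bm a^*$ be the alternating sequence with the same length and last symbol as $\bm a$. Then, for all sufficiently large $n$,
\[
|\I_{t,s}(\bm a^*01\bm b,\bm a^*10\bm b)|>|\I_{t,s}(\bm a01\bm b,\bm a10\bm b)|.
\]
\end{lemma}

Let $\Phi(\ell,\ell')\triangleq|\I_{t,s}(\bm a01\bm b,\bm a10\bm b)|$, where $\bm a$ and $\bm b$ are alternating of lengths $\ell,\ell'\ge2$, and the last symbol of $\bm a$ equals the first symbol of $\bm b$. Such a pair is unique up to complementation, and it has $d=f=2$ and $\chi=1$.

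\begin{lemma}\label{lem:center}
Let $t\ge2$. There is a constant $L_0$ such that, for $\ell,\ell'\ge L_0$, the function $\Phi$ is a symmetric polynomial of total degree $k-1$. In this range, if $\ell+\ell'$ is fixed and sufficiently large, then $\Phi$ is strictly decreasing in $|\ell-\ell'|$.
\end{lemma}

\section{Reconstruction Codes}\label{sec:codes}

The whole space $\Sigma^n$ is an $(n,N;\B_{t,s})$-reconstruction code exactly when $N>M_{t,s}(n)$. We determine this threshold and then consider fewer reads.

\subsection{The Case of No Redundancy and $t=1$}

\begin{theorem}\label{thm:one}
For every $s\ge1$ and all sufficiently large $n$, the value of $M_{1,s}(n)$ is given by \eqref{eq:value}. The extremal pairs are exactly $\{01\bm b,10\bm b\}$ and $\{\bm b01,\bm b10\}$ with $\bm b$ alternating.
\end{theorem}

\begin{IEEEproof}
For $t=1$, the bracket in \eqref{eq:main} is $d+fs\rho\le2+2s$, and the listed pairs attain $2+2s-O(1/n)$. Hence an extremal pair has $d=f=2$ and $r(\x)=n-O(1)$. By Lemma \ref{lem:struct}, it has the form $\{\bm a01\bm b,\bm a10\bm b\}$. For $s=1$, Lemma \ref{lem:lsg} finishes the proof.

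For $s\ge2$, we have $\nu+\nu'=n-O(1)$, so the third term in Lemma \ref{lem:reduce} varies only by $O(n^{s-2})$ among the candidates. Lowering $|\I_{1,1}|$ by one costs $\binom{n-2}{s-1}$. Thus an extremal pair has $|\I_{1,1}|=4n-9$, and it is one of the listed pairs by Lemma \ref{lem:lsg}. These pairs are equivalent under reversal and complementation, and Lemma \ref{lem:value} gives their intersection size.
\end{IEEEproof}

For example, $M_{1,2}(n)=3n^2-18n+30$ for large $n$.

\subsection{The Case of No Redundancy and $t\ge2$}

\begin{theorem}\label{thm:many}
Let $t\ge2$ and $s\ge1$. For all sufficiently large $n$, the extremal pairs are exactly the pairs $\{\bm a01\bm b,\bm a10\bm b\}$ in which $\bm a$ and $\bm b$ are alternating, their lengths differ by at most one, and the last symbol of $\bm a$ equals the first symbol of $\bm b$. Consequently,
\[
M_{t,s}(n)=\Phi\big(\lfloor n/2\rfloor-1,\lceil n/2\rceil-1\big)
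=\Big(2t+2s+(1-2^{-s})\frac{t(t-1)}{s+1}\Big)\frac{n^{k-1}}{t!\,s!}+O(n^{k-2}),
\]
and $M_{t,s}(n)$ is a polynomial in $n$ for each parity of $n$.
\end{theorem}

\begin{IEEEproof}
The function $g$ is strictly increasing in each argument when the other is positive, and $g(1-\beta,\beta)=1-\beta^{s+1}-(1-\beta)^{s+1}$. So its unique maximum is $g(\frac12,\frac12)=1-2^{-s}$. The listed pairs maximize all three terms in the bracket of \eqref{eq:main} up to $O(1/n)$. An extremal pair must therefore satisfy
\[
d=f=2,\qquad \chi=1,\qquad g(\alpha,\beta)\ge1-2^{-s}-O(1/n),
\]
where $\alpha=\lambda/n$ and $\beta=\mu/n$. In particular, it has the form $\{\bm a01\bm b,\bm a10\bm b\}$, and $(\alpha,\beta)\to(\frac12,\frac12)$. Near this point, $\partial g/\partial\alpha\ge c_0$ for a constant $c_0>0$. Hence
\[
g(\alpha,\beta)\le g(1-\beta,\beta)-c_0(1-\alpha-\beta),
\]
which gives $\lambda+\mu=n-O(1)$.

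Lemma \ref{lem:ends} and its reversal now show that $\bm a$ and $\bm b$ are alternating. Name the sequences so that $\x$ slides to $\y$. Since $q=p+1$, we have $y_{p-1}=x_{p+1}=y_p=x_{p+2}$. Thus the last symbol of $\bm a$ equals the first symbol of $\bm b$. Finally, Lemma \ref{lem:center} forces their lengths to differ by at most one. All listed pairs are equivalent under reversal and complementation, so all are extremal.
\end{IEEEproof}

The proof of Lemma \ref{lem:center} expresses $\Phi$ as a finite sum of products of binomial coefficients, from which all its coefficients can be computed.

\subsection{The Case of Fewer Reads}

The constructions below use the checksums of \cite{Lev66,CKNY,LSG}, and the $\log\log n$ lower bound uses a clique partition as in \cite{CKY}. Lemma \ref{lem:main} tells us exactly when each of them applies. Put $U=n^{k-1}/(2^t\,t!\,s!)$.

\begin{theorem}\label{thm:red}
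Let $N=(c+o(1))U$ for a constant $c>0$. Then
\[
R(n,N)=\begin{cases}
o(1),& c>4t+2s,\\
1+o(1),& \max\{4t,2t+2s\}<c<4t+2s,\\
\log\log n+O(1),& \max\{2t,2s\}<c<\max\{4t,2t+2s\},\\
\log n+O(1),& c<\max\{2t,2s\}.
\end{cases}
\]
The last estimate remains valid for all smaller $N\ge C_0n^{k-2}$, where $C_0$ depends only on $t$ and $s$.
\end{theorem}

\begin{IEEEproof}
Call $\x$ \emph{balanced} if $|r(\x)-n/2|\le n^{2/3}$. By Hoeffding's inequality, only $o(2^n/n)$ sequences are not balanced. For balanced sequences, \eqref{eq:main} gives
\begin{equation}\label{eq:typ}
|\I_{t,s}(\x,\y)|\ge(2td+sf+o(1))U.
\end{equation}

\emph{Upper bounds.} Let $P=\lceil2\log n\rceil$, and let $\mathcal T$ consist of the balanced sequences with no constant or alternating substring longer than $P$. A union bound gives $|\mathcal T|=(1-o(1))2^n$. On $\mathcal T$, we have $g(\lambda/n,\mu/n)=O(P^2/n^2)$. So \eqref{eq:typ} holds with equality, and $|\I_{t,s}|=O(n^{k-2})$ if $d=f=0$. In the first case we take $\mathcal T$ itself.

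Let $\mathrm{Inv}(\x)=|\{(i,j):i<j,\ x_i>x_j\}|$. In each remaining case we take a largest class of a partition of $\mathcal T$.
\begin{itemize}
\item Fixing $\mathrm{Inv}$ modulo $2$ excludes $(d,f)=(2,2)$.
\item Fixing $\wt$ modulo $2$ and $\mathrm{Inv}$ modulo $P+1$ excludes $d=2$ and $(d,f)=(1,2)$. Indeed, each such pair in Lemma \ref{lem:struct} has weights of different parity, or inversion numbers whose absolute difference lies in $[1,P]$.
\item Fixing $\sum_i ix_i$ modulo $2n$ forces $d=f=0$, by Lemma \ref{lem:lev}.
\end{itemize}

\emph{Lower bounds.} Given $\mathcal F\subseteq\Sigma^{2j}$, cut each sequence into blocks of length $2j$. Group together the sequences that differ only in their first block belonging to $\mathcal F$. Each group has size $|\mathcal F|$. If $1\le j\le\frac14\log n$, then only $o(2^n/n)$ sequences have no such block. In each situation below, \eqref{eq:typ} allows at most one balanced codeword per group, so $R(n,N)\ge\log|\mathcal F|-o(1)$.
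\begin{itemize}
\item If $c<4t+2s$, take $\mathcal F=\{01,10\}$. Pairs in a group have $d=f=2$.
\item If $c<4t$, take $j=\lfloor\frac14\log n\rfloor$ and $\mathcal F=\{(01)^i(10)^{j-i}:0\le i\le j\}$. Pairs in a group have $d=2$.
\item If $c<2t+2s$, take the same $j$ and let $\mathcal F$ consist of the words of weight one. Pairs in a group have $d\ge1$ and $f=2$.
\end{itemize}
Finally, the balanced codewords have disjoint single-deletion balls if $c<2t$, and disjoint single-substitution balls if $c<2s$. These balls have size $\Omega(n)$, so the code has $O(2^n/n)$ words. This bound also holds for every smaller $N$.
\end{IEEEproof}

For $t=s=1$, the three thresholds are $N\sim3n$, $2n$, and $n$, the values at which \cite{LSG} constructed codes.

\section{Missing Proofs}\label{sec:proof}

We begin with the counting method. In the following claims, $h$ is a constant and all sequences have length at most $n$.

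A \emph{lazy alignment} of $\z\in\Sigma^m$ to $\bm u\in\Sigma^{m+\tau}$ reads $\z$ from left to right and maintains an \emph{offset} $\alpha$, initially zero. At position $i$, the \emph{expected symbol} is $u_{i+\alpha}$. If it equals $z_i$, nothing happens. Otherwise the alignment takes one of two \emph{steps}:
\begin{itemize}
\item a \emph{substitution}, which leaves $\alpha$ unchanged;
\item a \emph{jump}, which increases $\alpha$ by the least $j\ge1$ with $u_{i+\alpha+j}=z_i$.
\end{itemize}
It has \emph{budget} $(\tau,\sigma)$ if its offset never exceeds $\tau$ and it makes at most $\sigma$ substitutions. It then has at most $\tau+\sigma$ steps.

Such an alignment exists if and only if $\z\in\B_{\tau,\sigma}(\bm u)$. For one direction, apply any unused deletions at the end. For the other, choose $0\le\alpha_1\le\dots\le\alpha_m\le\tau$ such that $z_i\ne u_{i+\alpha_i}$ for at most $\sigma$ indices. Whenever a step is needed, jump if $z_i=u_{i+\alpha_i}$, and substitute otherwise. The offset at position $i$ then never exceeds $\alpha_i$.

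Now take lazy alignments of the same $\z$ to two sequences $\bm u$ and $\bm v$, each with at most $h$ steps. If the expected symbols at a position differ, exactly one alignment takes a step there; we call this a \emph{single step}. If they agree, either neither takes a step or both do; the latter is a \emph{double step}. The \emph{type} lists the single and double steps in order, with the action of each alignment and the lengths of the jumps, but without positions. There are $O(1)$ types.

The type and the positions of the double steps determine $\z$. Indeed, at any other position the expected symbols either agree and give $z_i$, or differ, in which case the type says which one is correct.

A double step is \emph{mixed} if one alignment jumps and the other substitutes. A mixed step is \emph{pinned} if no jump occurs strictly between it and the next double step, or after it if it is the last double step.

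\begin{claim}\label{cl:pin}
Suppose that a type has $\varphi$ double steps, among which are $\pi$ pinned steps, no two of them consecutive double steps. Then $O(n^{\varphi-\pi})$ sequences have this type.
\end{claim}

\begin{IEEEproof}
It suffices to show that a pinned step has $O(1)$ possible positions once the position of the next double step, if any, is fixed. Say the step changes the offsets from $(\alpha,\beta)$ to $(\alpha+j,\beta)$. Every possible position $i'$ satisfies $u_{i'+\alpha+j}\ne u_{i'+\alpha}=v_{i'+\beta}$. Consider alignments realizing the smallest possible position. At every other possible position their expected symbols differ, so they take a single step there. There are at most $2h$ single steps.
\end{IEEEproof}

A \emph{sparse pattern} for $\bm u$ deletes $\tau$ positions $i$ with $u_i\ne u_{i+1}$ and flips $\sigma$ other positions, no two of the chosen positions being adjacent.

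\begin{claim}\label{cl:balls}
Let $h\ge1$.
\begin{enumerate}
\item If $\tau+\sigma\le h$, $\tau'+\sigma'\le h$, and $(\bm u,\tau,\sigma)\ne(\bm v,\tau',\sigma')$, then $|\B_{\tau,\sigma}(\bm u)\cap\B_{\tau',\sigma'}(\bm v)|=O(n^{h-1})$.
\item If $\tau+\sigma=h$, then any $K$ sparse patterns for $\bm u$ produce $K-O(n^{h-1})$ distinct sequences. In particular,
\[
|\B_{\tau,\sigma}(\bm u)|=\frac{r(\bm u)^\tau|\bm u|^\sigma}{\tau!\,\sigma!}+O(n^{h-1}).
\]
\end{enumerate}
\end{claim}

\begin{IEEEproof}
A type with $h$ double steps has no single steps, so each of its mixed steps is pinned. By Claim \ref{cl:pin}, apart from $O(n^{h-1})$ sequences, only types with $h$ double steps and no mixed step occur. In such a type, both budgets are exhausted, all jumps have length one, and the two alignments take identical steps. This forces $(\bm u,\tau,\sigma)=(\bm v,\tau',\sigma')$ and proves the first part.

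Distinct sparse patterns define distinct lazy alignments. The same argument with $\bm v=\bm u$ shows that only $O(n^{h-1})$ sequences arise from more than one pattern. Each arises from at most $2^h$ patterns. Counting all sparse patterns gives the lower bound on the ball size, and Lemma \ref{lem:lev} gives the upper bound.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:main}}

Define the set of \emph{primitive} common outputs by
\[
\mathcal P_{\tau,\sigma}\triangleq\I_{\tau,\sigma}\setminus\big(\D(\I_{\tau-1,\sigma})\cup\Sb(\I_{\tau,\sigma-1})\big).
\]
The set $\mathcal P_{1,1}$ is the remainder studied in \cite{LSG}. We have $\mathcal P_{0,0}=\emptyset$, $\mathcal P_{1,0}=\I_{1,0}$, and $\mathcal P_{0,1}=\I_{0,1}$. Induction on the number of errors gives
\begin{equation}\label{eq:dec}
\I_{t,s}=\bigcup_{\tau\le t,\ \sigma\le s}\B_{t-\tau,s-\sigma}(\mathcal P_{\tau,\sigma}).
\end{equation}

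In any pair of lazy alignments of $\z\in\mathcal P_{\tau,\sigma}$ with budget $(\tau,\sigma)$, every double step is mixed. Indeed, if both substitute at $i$, then flipping $z_i$ gives an element of $\I_{\tau,\sigma-1}$. If both jump at $i$, then inserting their common expected symbol before $z_i$ gives an element of $\I_{\tau-1,\sigma}$.

\begin{claim}\label{cl:window}
Fix a type whose first double step changes the offsets from $(0,0)$ to $(1,0)$, and whose next jump changes them to $(1,1)$. Among primitive sequences of this type, the first double step has $O(1)$ possible positions.
\end{claim}

\begin{IEEEproof}
Put $h=\tau+\sigma$, and let $i<i^+$ be the positions of the two jumps. Suppose that $\x$ and $\y$ agree on $[i,i^++1]$. Both alignments enter $[i,i^+]$ with offset $0$ and leave it with offset $1$. So one can copy the other on this interval without increasing its number of substitutions. The step at $i$ is then not mixed, a contradiction.

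Hence $\x$ and $\y$ differ at some $p'\in[i,i^++1]$. Every difference before $i$ causes a single step, so $p'$ can be chosen among the first $2h+1$ differences. Fix $p'$, and take alignments realizing the smallest corresponding $i$. Every other corresponding position $i'$ satisfies $i<i'\le i^++1$ and $x_{i'+1}\ne y_{i'}$. If $i'<i^+$, the chosen alignments take a single step at $i'$. Thus there are $O(1)$ such positions.
\end{IEEEproof}

If $\chi=1$, name the sequences so that $\x$ slides to $\y$. Deleting positions $p,p+1$ from $\x$ and deleting positions $q+1,q+2$ from $\y$ give the same sequence $\bm w$. Put
\[
A=[p-\lambda,p-2],\qquad B=[q,q+\mu-2],\qquad \mathcal Q=\{\bm w+\e_i+\e_j:i\in A,\ j\in B\}.
\]
If $\chi=0$, put $\mathcal Q=\emptyset$.

We have $\mathcal Q\subseteq\I_{2,1}$. Indeed, if $i\in A$, then $\x_{[p-\lambda,p+1]}$ is alternating, so deleting positions $i$ and $i+2$ from $\x$ gives $\bm w+\e_i$. Likewise, if $j\in B$, then $\y_{[q-1,q+\mu]}$ is alternating, so deleting positions $j$ and $j+2$ from $\y$ gives $\bm w+\e_j$. One substitution on each side then gives $\bm w+\e_i+\e_j$.

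\begin{claim}\label{cl:prim}
Let $h=\tau+\sigma\ge2$. If $(\tau,\sigma)\ne(2,1)$, then $|\mathcal P_{\tau,\sigma}|=O(n^{h-2})$. Moreover, $|\mathcal P_{2,1}\setminus\mathcal Q|=O(n)$.
\end{claim}

\begin{IEEEproof}
Fix a type with $\varphi$ double steps. They are all mixed, so $\varphi\le2\min\{\tau,\sigma\}$. There are at most $2h-2\varphi$ single steps. By Claim \ref{cl:pin}, we may assume $\varphi\ge h-1$.

If $\varphi=h$, then $\tau=\sigma$ and all double steps are pinned. Claim \ref{cl:pin} applies with $\pi=2$ unless $(\tau,\sigma)=(1,1)$.

If $\varphi=h-1$, we may assume that no step is pinned. Each double step is then followed by a single jump before the next double step, so $\varphi\le2$. Thus $(\tau,\sigma)$ is $(1,1)$, $(2,1)$, or $(1,2)$. The last is impossible, because the two mixed steps use both available deletions.

In the remaining types with $(\tau,\sigma)=(1,1)$, Claim \ref{cl:window} applies, possibly after exchanging $\x$ and $\y$. A second double step, if present, is pinned. These types contribute $O(1)$ sequences.

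In the remaining types with $(\tau,\sigma)=(2,1)$, the steps are double, single, double, single, in this order. Each alignment makes one substitution and two jumps of length one. Exchanging the sequences if necessary, assume that the alignment to $\x$ jumps first. If the next jump belongs to $\y$, Claim \ref{cl:window} gives $O(n)$ sequences. Otherwise the offsets are
\[
(0,0)\xrightarrow{\ i\ }(1,0)\xrightarrow{\ i^+\ }(2,0)\xrightarrow{\ j\ }(2,1)\xrightarrow{\ j^+\ }(2,2),
\]
where $i$ and $j$ are the positions of the double steps. As there are no other steps,
\begin{equation}\label{eq:slide}
i<p,\qquad j^+\ge q-1,\qquad y_u=x_{u+2}\quad\text{for } i^+<u\le j.
\end{equation}

The index $i^+$ is the least $u>i$ with $x_{u+1}\ne y_u$, and every possible value of $i$ itself satisfies this inequality. So the intervals $[i,i^+-1]$ for different possible $i$ are disjoint. The same holds for the intervals $[j,j^+-1]$, using the inequality $x_{u+2}\ne y_{u+1}$. After discarding $O(n)$ sequences, we may therefore assume that $[i,i^+]$ is at distance more than three from $p$ and $p-\lambda$, and that $[j,j^+]$ is at distance more than three from $q$. Then \eqref{eq:slide} gives $i^+<p-3$ and $j>q+3$, and shows that $\x$ slides to $\y$.

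The jump at $i^+$ gives $x_{i^+}=x_{i^++2}\ne x_{i^++1}$. Together with \eqref{eq:slide}, this shows that $\x_{[i^+,p-1]}$ is alternating. Hence $i^+\ge p-\lambda$, and so $i\in A$. Similarly, $y_j\ne y_{j+1}$ and \eqref{eq:slide} show that $\y_{[q+1,j+2]}$ is alternating, so $j\in B$. Finally, $z_u=y_u=w_u$ for $u\le j$, except that $\z$ has the opposite symbol at $i$ and $j$. For $u>j$, we have $z_u=x_{u+2}=w_u$. Thus $\z\in\mathcal Q$.
\end{IEEEproof}

By \eqref{eq:dec} and Claim \ref{cl:prim}, the set $\I_{t,s}$ consists of $O(n^{k-2})$ sequences together with
\begin{itemize}
\item the $d$ balls $\B_{t-1,s}(\bm u)$, where $\bm u\in\I_{1,0}$;
\item the $f$ balls $\B_{t,s-1}(\bm v)$, where $\bm v\in\I_{0,1}$;
\item the set $\mathcal E=\B_{t-2,s-1}(\mathcal Q)$, which is empty unless $t\ge2$ and $\chi=1$, and is then contained in $\B_{t-2,s+1}(\bm w)$.
\end{itemize}
By Claim \ref{cl:balls} with $h=k-1$, any two of these sets share $O(n^{k-2})$ elements. All their centers have $r(\x)+O(1)$ runs, so the same claim gives the first two terms of \eqref{eq:main}.

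Suppose that $t\ge2$ and $\chi=1$. The number of $(s+1)$-subsets of $[1,n-2]$ meeting both $A$ and $B$ is
\[
\Gamma=g(\lambda/n,\mu/n)\,\frac{n^{s+1}}{(s+1)!}+O(n^s).
\]
Every element of $\mathcal E$ is obtained from $\bm w$ by flipping such a subset, or at most $s$ positions, and then making $t-2$ deletions. Lemma \ref{lem:lev} gives $|\mathcal E|\le\Gamma\,r(\x)^{t-2}/(t-2)!+O(n^{k-2})$. The matching lower bound follows from Claim \ref{cl:balls}, applied to the sparse patterns for $\bm w$ with $t-2$ deletions whose $s+1$ flipped positions meet both $A$ and $B$. This gives the third term and proves the lemma.

\subsection{Proof of Lemma \ref{lem:reduce}}

Write $\z\in\Sigma^{n-1}$ as $\z_L\gamma\z_R$, where $|\z_L|=|\bm a|$ and $\gamma\in\Sigma$. Let $\e=(\z_L+\bm a)(\z_R+\bm b)\in\Sigma^{n-2}$ and $W=\wt(\e)$. For $\beta\in\Sigma$, put
\[
L_\beta=d_H(\z_L,\bm a)-\min_{\bm u\in\D(\bm a\beta)}d_H(\z_L,\bm u),\qquad
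R_\beta=d_H(\z_R,\bm b)-\min_{\bm v\in\D(\beta\bm b)}d_H(\z_R,\bm v).
\]
The larger of the Hamming distances from $\z$ to $\D(\x)$ and to $\D(\y)$ is $\eta=W-\theta$, where
\begin{equation}\label{eq:theta}
\theta=\min\big\{\max\{L_0-\overline\gamma,R_1-\gamma\},\ \max\{L_1-\gamma,R_0-\overline\gamma\}\big\}\ge0.
\end{equation}
Thus $\z\in\I_{1,s}$ if and only if $\eta\le s$.

On the left, declare the $\nu$ indices $i$ with $a_i\ne a_{i+1}$ active, ordered from right to left, and let $G=G(\e)$. Call the last coordinate of $\bm a$ \emph{special}. Deleting position $i$ from $\bm a\beta$ yields $\bm a$ with exactly those coordinates $u\ge i$ flipped at which $(\bm a\beta)_u\ne(\bm a\beta)_{u+1}$. So one of $L_0,L_1$ equals $G$. The other equals $G+1$ if the special bit of $\e$ is one, and $(G-1)^+$ otherwise. Both are zero if $\bm a$ is empty. Define $H$ and a special coordinate symmetrically on the right.

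Since $W\ge G+H$ and $\theta\le\max\{G,H\}+1$, every $\z\in\I_{1,s}$ has $\min\{G,H\}\le s+1$. Put $J=s+4$. We split $\I_{1,s}$ into three disjoint classes.

\emph{The class $G\ge J$.} Here the left terms attain both maxima in \eqref{eq:theta}. Hence, when $G\ge J$, membership in $\I_{1,s}$ is equivalent to $W-\min\{L_0-\overline\gamma,L_1-\gamma\}\le s$. Let $W'$ be the weight of $\e$ without the left special bit. Over the four choices of $\gamma$ and that bit, the left side equals $W'-G+1$ twice and $W'-G+2$ twice. So the class is twice as large as the set of $\e$ with $G(\e)\ge J$ and $\wt(\e)-G(\e)\le s-1$. By Lemma \ref{lem:bracket}, its size is
\begin{equation}\label{eq:left}
2\sum_{\substack{\e^\circ\text{ reduced}\\ \wt(\e^\circ)\le s-1}}\big(\nu-2\wt'(\e^\circ)-J+1\big)^+
=2(\nu-J+1)^+\binom{n-2}{s-1}-4\nu\binom{n-2}{s-2}+O(n^{s-2}).
\end{equation}
To verify the equality for $\nu\ge J+2s$, note that there are $\binom{n-2}{s-1}$ terms, all positive. The sum of $\wt'$ over all vectors of weight at most $s-1$ is $\nu V(n-3,s-2)$, and only $O(n^{s-2})$ of these vectors are not reduced. For $\nu<J+2s$, all but $O(n^{s-2})$ of these vectors have no active ones, and the equality again follows.

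\emph{The class $H\ge J$.} Its size is given by \eqref{eq:left} with $\nu'$ in place of $\nu$.

\emph{The class $G,H<J$.} It contains all $2V(n-2,s)$ sequences with $W\le s$. Its other members have $\theta\ge1$ and $W\le s+J$. Let $T$ consist of the special coordinates and the first $2(s+J)$ active coordinates on each side, or all of them if there are fewer. When $W\le s+J$, the values $G,H,\theta$ depend only on $\gamma$ and the restriction of $\e$ to $T$. Each one outside $T$ therefore adds exactly one to $\eta$.

Moreover, $\theta\ge1$ implies $\eta\ge1$, since $\eta=0$ holds only for $\bm a0\bm b$ and $\bm a1\bm b$. Let $\kappa$ count the sequences with $G,H<J$, $\theta\ge1$, and $\eta=1$. Their vectors $\e$ are supported in $T$, so $\kappa=O(1)$. Each of them gives $\binom{n-2}{s-1}+O(n^{s-2})$ members with $W>s$ by adding ones outside $T$. Each other choice of $\gamma$ and the restriction to $T$ gives $O(n^{s-2})$ such members. The class therefore has size
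\[
2V(n-2,s)+\kappa\binom{n-2}{s-1}+O(n^{s-2}).
\]

Splitting $\I_{1,1}$ in the same way, with the same $J$, gives the exact identity
\[
|\I_{1,1}|=2(\nu-J+1)^++2(\nu'-J+1)^++2(n-1)+\kappa.
\]
Adding the three class sizes and using this identity proves the lemma.

\subsection{Proof of Lemma \ref{lem:value}}

For $\beta\in\Sigma$, the sequence $\beta\z'$ lies in $\B_{1,s}(\overline\beta\beta\bm b)$ if and only if
\[
\z'\in\B_{0,s}(\bm b)\cup\B_{1,s-1}(\beta\bm b).
\]
This union is contained in $\B_{1,s}(\overline\beta\bm b)$, so it counts the common outputs beginning with $\beta$.

Put $m=n-2$ and $\e=\z'+\bm b$. If $\beta\ne b_1$, declare all $\nu=m$ coordinates active, from left to right. Otherwise declare the last $\nu=m-1$ coordinates active. Then $\z'$ lies in the union if and only if $\wt(\e)\le s$ or $\wt(\e)-G(\e)\le s-1$. By Lemma \ref{lem:bracket}, the union has size
\[
\binom ms-\binom m{s-1}+\sum_{\substack{\e^\circ\text{ reduced}\\ \wt(\e^\circ)\le s-1}}\big(\nu-2\wt'(\e^\circ)+1\big).
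\]
Summation by parts gives
\[
T_j(m)\triangleq\sum_{i=0}^{j}\Big(\binom mi-\binom m{i-1}\Big)(m-2i+1)=(m-2j+1)\binom mj+2V(m,j-1).
\]
The sum over $\e^\circ$ equals $T_{s-1}(m)$ when $\nu=m$. When $\nu=m-1$, splitting by the first bit gives $T_{s-1}(m-1)+T_{s-2}(m-1)$. Adding the two cases and applying Pascal's identity yields \eqref{eq:value}.

\subsection{Proof of Lemma \ref{lem:ends}}

Denote the original pair by $\x,\y$ and the modified pair by $\x^*,\y^*$. Put $\ell=|\bm a|-\lambda$ and $K=\ell+s+1$. The two pairs agree after position $\ell$, and $x_\ell=x_{\ell+1}$. Both $\x_{[\ell+1,K+t]}$ and $\x^*_{[1,K+t]}$ are alternating.

For $\bm\zeta\in\Sigma^K$ and $j\in[0,t]$, let $m_j(\bm\zeta)$ be the least $\sigma$ with $\bm\zeta\in\B_{j,\sigma}(\x_{[1,K+j]})$. Then
\begin{equation}\label{eq:profile}
\bm\zeta\z'\in\B_{t,s}(\x)\iff \z'\in\bigcup_{j=0}^t\B_{t-j,\,s-m_j(\bm\zeta)}(\x_{[K+j+1,n]}).
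\end{equation}
The same holds for $\y$ with the same $m_j$, since $K+t\le|\bm a|$. Let $Z(\bm\zeta)$ count the elements of $\I_{t,s}(\x,\y)$ with prefix $\bm\zeta$. Define $m_j^*$ and $Z^*$ likewise for the modified pair. The suffixes in \eqref{eq:profile} are the same for both pairs. Hence $Z^*(\bm\zeta^*)\ge Z(\bm\zeta)$ provided that
\begin{equation}\label{eq:dom}
m_j^*(\bm\zeta^*)\le m_j(\bm\zeta)\quad\text{whenever } m_j(\bm\zeta)\le s.
\end{equation}

If $j+m_j(\bm\zeta)\ge2$ for every $j$, then $Z(\bm\zeta)=O(n^{k-3})$, by \eqref{eq:profile} and Claim \ref{cl:balls} with $h=k-2$. To every other $\bm\zeta$ we assign a prefix $\bm\zeta^*$ satisfying \eqref{eq:dom}.
\begin{itemize}
\item If $\bm\zeta$ begins with $\x_{[1,\ell]}$, replace this part by $\x^*_{[1,\ell]}$. Lazy alignments take no step in this part, so $m_j^*(\bm\zeta^*)=m_j(\bm\zeta)$.
\item If $\bm\zeta=\x_{[1,K]}+\e_i$ with $i\le\ell$, let $\bm\zeta^*=\x^*_{[1,K]}+\e_i$. Here $m_0(\bm\zeta)=1$. Also $m_1(\bm\zeta)\ge1$, because a jump at $i$ leaves a mismatch at $K$. On the other hand, $m_0^*(\bm\zeta^*),m_1^*(\bm\zeta^*)\le1$, and deleting positions $i,i+2$ shows that $m_j^*(\bm\zeta^*)=0$ for $j\ge2$.
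\item Otherwise, $\bm\zeta$ is $\x_{[1,K+1]}$ with a position $i\le\ell$ deleted, where $x_i\ne x_{i+1}$. In particular, $i\ne\ell$. Delete the same position from $\x^*_{[1,K+1]}$ to get $\bm\zeta^*$. Here $m_0(\bm\zeta)\ge K-\ell>s$, and $m_j^*(\bm\zeta^*)=0$ for $j\ge1$.
\end{itemize}
In the last two cases, $i$ is the first position where $\bm\zeta^*$ differs from $\x^*$, and the last symbol of $\bm\zeta^*$ identifies the case. So the assignment is injective. It misses the prefix $\bm\zeta^\circ$ obtained by deleting position $\ell$ from $\x^*_{[1,K+1]}$. By Lemma \ref{lem:main},
\[
Z^*(\bm\zeta^\circ)\ge|\I_{t-1,s}(\x_{[K+2,n]},\y_{[K+2,n]})|=\Omega(n^{k-2}).
\]
Since $K$ is bounded, this gain exceeds the total loss of $O(n^{k-3})$.

\subsection{Proof of Lemma \ref{lem:center}}

We may assume that both sequences begin with $0$. One of them, say $\x$, has its only defect at $\ell+2$, and the other has its only defect at $\ell$.

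For $\z\in\Sigma^{n-t}$, mark the integers $0$, $\ell$, $n-t$, and all defects of $\z$. Call the gap between two consecutive marks \emph{long} if its length is at least $L=3k+3$. The \emph{shape} of $\z$ records $z_1$, which mark is $\ell$, whether $\ell$ is a defect, and the sequence of gap lengths with each long one replaced by $\infty$.

\begin{claim}\label{cl:shape}
For $\ell,\ell'\ge L$, whether $\z\in\I_{t,s}(\x,\y)$ depends only on the shape of $\z$, and not otherwise on $\ell,\ell'$.
\end{claim}

\begin{IEEEproof}
The \emph{stretch} of $\bm u$ at $i$ is $\bm u_{[1,i]}\overline{\bm u_{[i,|\bm u|]}}$. It keeps the defects smaller than $i$ and increases the others by one. Let $g_1<g_2$ be the ends of a long gap. Stretching $\z$ at any $i\in[g_1+3,g_2-t]$ gives the same sequence $\z^+$. Let $\x^+,\y^+$ be the pair with parameters $(\ell+1,\ell')$ if $g_2\le\ell$, and $(\ell,\ell'+1)$ if $g_1\ge\ell$. For every such $i$ and every $\alpha\in[0,t]$, the stretches of $\x$ and $\y$ at $i+\alpha$ are $\x^+$ and $\y^+$.

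Given a lazy alignment of $\z$ to $\x$ with budget $(t,s)$, choose such an $i$ at which it takes no step, and let $\alpha$ be its offset there. Stretching $\z$ at $i$ and $\x$ at $i+\alpha$ shows that $\z^+\in\B_{t,s}(\x^+)$. Conversely, an alignment of $\z^+$ to $\x^+$ has at most $k$ steps, so we can choose $i$ with no step at $i$ or $i+1$. Removing the symbols matched at $i+1$ and complementing both remaining suffixes shows that $\z\in\B_{t,s}(\x)$.

The same argument applies to $\y$. Any two sequences of the same shape can be stretched to a common one, with common parameters, which proves the claim.
\end{IEEEproof}

A common output has at most $1+t+2s$ defects, so only finitely many shapes occur. For large $\ell$ and $\ell'$, each has a long gap on both sides of $\ell$. Suppose that a shape has $u$ long gaps on the left and $u'$ on the right, and that its other gaps have total lengths $c$ and $c'$ on these sides. The number of sequences of this shape is
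\[
\binom{\ell-c-uL+u-1}{u-1}\binom{\ell'+2-t-c'-u'L+u'-1}{u'-1}.
\]
By Claim \ref{cl:shape}, $\Phi$ is a fixed finite sum of such terms for $\ell,\ell'\ge L_0$. It is therefore a polynomial, and reversal shows that it is symmetric.

Put $m=\ell+\ell'$. By Lemma \ref{lem:main}, $\Phi=\Psi+O(m^{k-2})$ throughout this range, where
\[
\Psi=\frac1{t!\,s!}\Big(2k\,m^{k-1}+\frac{t(t-1)}{s+1}\,m^{t-2}\big(m^{s+1}-\ell^{s+1}-(\ell')^{s+1}\big)\Big).
\]
Hence $\Phi-\Psi$ is a symmetric polynomial of total degree at most $k-2$. Write both polynomials in the variables $m$ and $\Delta=(\ell-\ell')^2\in[0,m^2]$. Since
\[
\ell^{s+1}+(\ell')^{s+1}=2^{-s}\sum_{j\ge0}\binom{s+1}{2j}m^{s+1-2j}\Delta^j,
\]
we have $\partial\Psi/\partial\Delta\le-c_1m^{k-3}$ for a constant $c_1>0$. On the other hand, $\partial(\Phi-\Psi)/\partial\Delta=O(m^{k-4})$. For large $m$, the polynomial $\Phi$ is thus strictly decreasing in $\Delta$, which proves the lemma.

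\section{Conclusion}\label{sec:concl}

For every fixed number of deletions and substitutions, we determined how many reads are needed to reconstruct a long binary sequence, and which pairs require that many. We also found the optimal redundancy, up to an additive constant, for all $N\ge C_0n^{t+s-2}$ away from three critical values of $N/n^{t+s-1}$.

Several questions remain. We have not estimated the length from which Theorems \ref{thm:one} and \ref{thm:many} hold, and we have no closed form for the lower coefficients of $\Phi$. Nonbinary alphabets and growing $t$ and $s$ are not covered. Finally, the optimal redundancy for $o(n^{t+s-2})$ reads is not determined here.

\end{document}
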